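# A short proof that $K_4$-minor-free graphs have Markov width at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Norine and Pangrác proved that the binary graph model of a graph $G$ has a Markov basis of degree at most four if and only if $G$ has no $K_4$ minor. We give a short, self-contained proof. It deletes one vertex of degree at most two at a time, and its main tool is the triangle inequality for Hamming distance. It also proves more: any two tables with the same one-way marginals can be joined by moves of degree at most four along which all the edge marginals change monotonically.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. A *binary table* is a nonnegative integer vector indexed by $\{0,1\}^V$. We regard it as a finite multiset of *rows* from $\{0,1\}^V$. Its *marginal* on a set $U\subseteq V$ is the multiset of restrictions of the rows to $U$. Its *$G$-marginals* are its marginals on the vertices and edges of $G$.

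The *Markov width* $\mu(G)$ is the least $k$ such that any two tables with the same $G$-marginals are joined by a sequence of moves, each of which replaces at most $k$ rows and preserves the $G$-marginals. Equivalently, $\mu(G)$ is the least $k$ for which there is a Markov basis, in the sense of Diaconis and Sturmfels [2], whose elements have $\ell_1$-norm at most $2k$.

**Theorem 1** (Král', Norine and Pangrác [6]). *We have $\mu(G)\le4$ if and only if $G$ has no $K_4$ minor. Moreover, $\mu(G)=4$ if and only if $G$ has no $K_4$ minor and is not a forest.*

In [6] only the edge marginals are fixed. This matters only at isolated vertices, whose entries can then be corrected one at a time. Our proof therefore covers both conventions.

### Previous proofs

Develin and Sullivant [1] posed the problem of characterizing the graphs of Markov width four. They proved that cycles and the graphs $K_{2,n}$, $n\ge 2$, have width four, and they supplied the lower bounds needed for Theorem 1. I know of two proofs of the upper bound.

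* The original proof [6] reduces to blocks and runs a four-case induction on two-terminal series-parallel graphs. It uses three gluing lemmas, synchronizes the sequences of moves on the two sides of a separation, and changes the terminals in one case. It takes the theorem for cycles from [1] as an input.
* Engström, Kahle and Sullivant [5] also induct on a series-parallel decomposition. They do the gluing with their theory of generating sets of toric fiber products and slow-varying Markov bases.

### What is new

We prove a stronger statement, Theorem 2 below. It allows the two tables to have *different* edge marginals and asks that all of these change monotonically. This statement can be proved by deleting a single vertex, with an inductive step that examines at most three columns of a matrix. The proof needs no series-parallel decomposition, terminals, gluing of two sequences, commutative algebra or computation. Cycles and disconnected graphs need no separate treatment. It also bounds the number of moves.

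Some ingredients have precedents. Requiring that a move which changes a two-way marginal involve only two rows is an idea from [6], where it is applied to the pair of terminals. Engström [4], working with cut ideals, makes the corresponding statistic of one separating pair monotone. Lifting a sequence along a projection and then finishing inside a fiber is a standard scheme; see Rauh and Sullivant [7].

The new argument is in Section 3. The other two ingredients are a classical lemma of Dirac [3] and the lower-bound example of [1]. We prove both, so no proof below depends on a citation.

## 2. The monotone statement

List the rows of a table in any order to obtain a $0/1$ matrix $Z$ with $N$ rows and with columns indexed by $V$. Let $d_Z(u,w)$ be the Hamming distance between columns $u$ and $w$. If $uw$ is an edge, we call this its *length*. Writing $s_Z(u)$ for the sum of column $u$, we have

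$$d_Z(u,w)=s_Z(u)+s_Z(w)-2\,\#\{r: Z_{ru}=Z_{rw}=1\}. \tag{1}$$

So, once $N$ and the column sums are fixed, the parity of $d_Z(u,w)$ is fixed, and knowing $d_Z(u,w)$ is the same as knowing the marginal on $\{u,w\}$.

Fix a target matrix $Y$. A *step* for $G$ toward $Y$ is a change $Z\to Z'$ that preserves the column sums and is of at least one of the following kinds.

* A *two-row step* changes at most two rows, and for every edge $uw$ the number $d_{Z'}(u,w)$ lies between $d_Z(u,w)$ and $d_Y(u,w)$, inclusive.
* A *neutral step* changes at most four rows and changes no edge length.

**Theorem 2.** *Let $G$ have no $K_4$ minor. Let $X$ and $Y$ be $0/1$ matrices with $N$ rows, columns indexed by $V$, and the same column sums. Then some sequence of steps toward $Y$ leads from $X$ to $Y$. If $G$ is a forest, two-row steps suffice.*

If $X$ and $Y$ have the same $G$-marginals, then every edge already has its target length, and no step can change it. Thus Theorem 2 gives

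$$\mu(G)\le 4\ \text{ if $G$ has no $K_4$ minor},\qquad \mu(G)\le2\ \text{ if $G$ is a forest}. \tag{2}$$

We need one fact about $K_4$-minor-free graphs.

**Lemma 3** (Dirac [3]). *A nonempty graph with no $K_4$ minor has a vertex of degree at most two.*

*Proof.* We use the standard rotation of a longest path. Suppose all degrees are at least three. All neighbours of the first vertex of a longest path lie on that path. Choose a longest path $x_0x_1\dots x_\ell$ and an index $j\ge2$ with $x_0x_j\in E$, so that $j$ is as small as possible over all such choices.

Then $x_0$ has only two neighbours among $x_1,\dots,x_j$, so it has one in $T=\{x_{j+1},\dots,x_\ell\}$. The path $x_{j-1}\dots x_0x_j\dots x_\ell$ is another valid choice with the same $j$, so $x_{j-1}$ also has a neighbour in $T$. Now $\{x_0\}$, $\{x_1,\dots,x_{j-1}\}$, $\{x_j\}$ and $T$ are the branch sets of a $K_4$ minor. ∎

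## 3. Proof of Theorem 2

We use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $v$ be a vertex of minimum degree and let $K$ be its set of neighbours. By Lemma 3, $|K|\le2$. Let $G'$ be $G-v$, with the edge $ab$ added if $K=\{a,b\}$ and this edge is absent. Then $G'$ is a minor of $G$, so it has no $K_4$ minor.

Write $Z^-$ for a matrix $Z$ with column $v$ deleted. By induction, a sequence of steps for $G'$ leads from $X^-$ to $Y^-$. We first lift these steps to $G$, and then correct column $v$.

### Stage 1: lifting a step

Let $Z$ be the current matrix, initially $X$, and let $Z^-\to W$ be the next step for $G'$. We must say what happens to column $v$. Every edge of $G-v$ is an edge of $G'$, so we need only check the sum of column $v$ and the lengths of the edges at $v$.

**Case 1: the step preserves the marginal on $K$.** Let $R$ be the set of rows it changes. On the columns in $K$, the step acts as a permutation of the rows in $R$. Perform the step and apply the same permutation to column $v$. This preserves the sum of column $v$ and the lengths of the edges at $v$, so it gives a step for $G$ of the same kind.

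**Case 2: the step changes the marginal on $K$.** Column sums are preserved, so by (1) we have $K=\{a,b\}$ and the step changes $d(a,b)$. As $ab$ is an edge of $G'$, it is a two-row step, say on rows $r$ and $s$. If column $a$ or column $b$ were constant on these two rows, then $d(a,b)$ could not change. Hence each of these columns has one $0$ and one $1$ in rows $r,s$, both before and after the step.

*(i) If $Z_{rv}=Z_{sv}$,* perform the step and leave column $v$ alone. Neither $d(a,v)$ nor $d(v,b)$ changes.

Assume now that $Z_{rv}\ne Z_{sv}$. Complementing one column in all matrices, including $Y$, replaces each distance $d$ from that column by $N-d$, and so takes steps to steps. We may therefore assume that rows $r$ and $s$ of $Z$ read $000$ and $111$ in the columns $(a,v,b)$. After the step, columns $a$ and $b$ must differ in both of these rows. Thus the step increases $d(a,b)$. Since it is a step toward $Y^-$, we have $d_Z(a,b)<d_Y(a,b)$.

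*(ii) If some row of $Z$ reads $010$ or $101$ in the columns $(a,v,b)$,* exchange its $v$-entry with that of row $r$ or row $s$, respectively. The two rows involved agree in columns $a$ and $b$, so this is a two-row step that changes no edge length. It leaves $Z^-$ unchanged, and now (i) applies.

*(iii) If no row reads $010$ or $101$,* then every row contributes equally to $d_Z(a,v)+d_Z(v,b)$ and to $d_Z(a,b)$. By the triangle inequality in $Y$,

$$d_Z(a,v)+d_Z(v,b)=d_Z(a,b)<d_Y(a,b)\le d_Y(a,v)+d_Y(v,b).$$

By the symmetry between $a$ and $b$, we may assume that $d_Z(a,v)<d_Y(a,v)$. By parity, the gap is at least $2$. Perform the step, and in rows $r,s$ set column $v$ equal to the new column $b$. This preserves the sum of column $v$ and the length $d(v,b)$, and it increases $d(a,v)$ by $2$. So it is a two-row step toward $Y$.

### Stage 2: correcting column $v$

After all the steps have been lifted, the current matrix $Z$ differs from $Y$ only in column $v$. The column sums agree, so there are as many rows $p$ whose $v$-entry must change from $0$ to $1$ as rows $q$ whose $v$-entry must change from $1$ to $0$. Match these rows into pairs $(p,q)$ so as to minimize the total number of disagreements within pairs in the columns of $K$.

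Correcting both $v$-entries of a pair $(p,q)$ preserves the column sums. For each $u\in K$ it changes $d(u,v)$ by

$$2\,(Z_{qu}-Z_{pu}).$$

If no two pairs change the same edge length in opposite directions, correct the pairs one at a time. Each length then changes monotonically and ends at its value in $Y$. So these are two-row steps, and we are done.

Otherwise two pairs $(p,q)$ and $(p',q')$ have opposite effects on $d(a,v)$ for some $a\in K$, say

$$Z_{pa}=Z_{q'a}=0,\qquad Z_{qa}=Z_{p'a}=1.$$

Rematching them as $(p,q')$ and $(p',q)$ would remove two disagreements in column $a$. By minimality, $v$ must have a second neighbour $b$, and rematching must raise the number of disagreements of these two pairs in column $b$ from zero to two. Hence $Z_{pb}=Z_{qb}$ and $Z_{p'b}=Z_{q'b}$. Correcting both pairs at once therefore changes neither $d(a,v)$ nor $d(b,v)$, and is a neutral step. Perform it, and repeat Stage 2 with fewer incorrect rows.

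Finally, if $G$ is a forest, then $|K|\le1$ and $G'$ is a forest. Stage 1 uses only Case 1, and Stage 2 uses only two-row steps. By induction, two-row steps suffice. ∎

## 4. The lower bound

The following bound, and the example that proves it, are due to Develin and Sullivant [1]. We need only $m=3$ and $m=4$.

**Lemma 4.** *If $G$ has a $K_m$ minor, where $m\ge3$, then $\mu(G)\ge2m-2$.*

*Proof.* Let $S$ be the $(2m-2)\times m$ matrix whose rows are the $m$ unit vectors and $m-2$ all-one vectors. Let $\bar S$ be its entrywise complement. The two matrices have no row in common. In both, all column sums are $m-1$ and any two columns are at distance $2$.

We claim that, up to row order, no other $(2m-2)\times m$ binary matrix has these sums and distances. View the columns as sets of rows, and write the first two as $C\cup\{x\}$ and $C\cup\{y\}$, where $|C|=m-2$. Any further column is equidistant from these two, so it contains neither or both of $x,y$. It is accordingly of the form

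$$C\cup\{z\}\ \text{ with } z\notin C\cup\{x,y\},\qquad\text{or}\qquad (C\cup\{x,y\})\setminus\{c\}\ \text{ with } c\in C.$$

Sets of different forms are at distance $4$, so all the further columns have the same form. As the columns are distinct, the first form gives $S$ and the second gives $\bar S$. This proves the claim.

Let $B_1,\dots,B_m$ be the branch sets of a $K_m$ minor. By repeatedly adding an unused vertex to an adjacent branch set, we may assume that they partition a component of $G$. Define $X$ by giving each vertex of $B_i$ the $i$th column of $S$, and each remaining vertex the zero column. Define $Y$ in the same way from $\bar S$. By (1), $X$ and $Y$ have the same $G$-marginals.

In any matrix with these marginals, the edges inside the connected set $B_i$ have length zero, so all the columns indexed by $B_i$ coincide. The branch sets are pairwise adjacent, so by the claim the resulting $m$ columns form $S$ or $\bar S$, up to row order. Any sequence of moves from $X$ to $Y$ must therefore contain a move that turns $S$ into $\bar S$. That move replaces all $2m-2$ rows. ∎

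**Proof of Theorem 1.** If $G$ is a forest, then $\mu(G)\le2$ by (2). If $G$ has a cycle, and hence a $K_3$ minor, but has no $K_4$ minor, then $\mu(G)=4$ by (2) and Lemma 4. If $G$ has a $K_4$ minor, then $\mu(G)\ge6$ by Lemma 4. ∎

## 5. Two by-products

**Bounded marginals.** Let $G$ have no $K_4$ minor. Fix the one-way marginals, and prescribe an interval for each entry of each edge marginal. Then the tables satisfying these constraints are connected by moves of degree at most four. Indeed, by (1) each such entry is an affine function of the edge length, so it changes monotonically along the sequence in Theorem 2.

**The number of moves.** If $|V|=n$, the construction uses at most $Nn(n+1)/4$ steps. To see this, note that Stage 2 adds at most $N/2$ steps, and that Stage 1 does not increase the number of steps that change an edge length. So the sequence for $G'$ has at most $(n-1)N/2$ length-changing steps. Only these can require an extra step in Stage 1, namely the exchange in (ii). Passing from $G'$ to $G$ thus adds at most $nN/2$ steps, and summing gives the bound.
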